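\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem*{problem}{Problem}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Exp{{\mathbb E}}
\def\Class{{\mathcal F}}
\def\Dy{{\mathcal D}}
\def\Bad{{\mathcal B}}
\def\mass{{\rm mass}}
\def\cost{{\rm cost}}

\begin{document}

\title{Density of unconditional convergence subsystems of orthonormal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $w\geq 1$ be a non-decreasing function, and consider the orthonormal systems $(\varphi_n)$ with
$\sup_n\int\varphi_n^2\,w(|\varphi_n|)<\infty$. By a theorem of Koml\'os, each of them contains an
unconditional convergence subsystem $(\varphi_{n_k})$. We determine when the indices $n_k$ admit a bound common
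to all these systems. If
$$\int_1^\infty\frac{dt}{t\,w(t)}=\infty,$$
there is no such bound, however fast it is allowed to grow. If the integral is finite,
one can take $n_k=O(k^{1+\varepsilon})$ for any $\varepsilon>0$.
In particular, Bennett's question on the density of convergence subsystems, which Kashin answered
in the affirmative, has a negative answer for unconditional convergence.
\end{abstract}

\section{Introduction}

Selecting a well-behaved subsystem from a given orthonormal system is a classical topic in the theory of orthogonal series.
Let $(\varphi_n)_{n\geq1}$ be a real orthonormal system on $[0,1]$. It is called a {\it convergence system} if
$\sum a_n\varphi_n$ converges almost everywhere for every $a\in\ell_2$, and an {\it unconditional convergence system}
if each of its rearrangements is a convergence system.
Menshov \cite{Men} and Marcinkiewicz \cite{Mar} showed that every orthonormal system has a convergence subsystem
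$(\varphi_{n_k})$. Koml\'os \cite{Kom} proved that there is even an unconditional convergence subsystem;
see also \cite{Ald}. For background we refer to the monograph \cite{KS}.

These theorems say nothing about the size of $n_k$. Bennett \cite{Ben} asked whether the indices of a convergence subsystem
can be bounded by a sequence $(R_k)$ that does not depend on the system.
Kashin \cite{Kas} showed that they can, and proposed $R_k=k^{1+\varepsilon}$ as the right order.
Karagulyan \cite{Kar} obtained $R_k=\lambda^k$ for any $\lambda>1$, and Bareladze \cite{Bar} showed
that $R_k=o(k\log k)$ is not sufficient.

Here we study the questions of Bennett and Kashin for the subsystems in Koml\'os' theorem.
The answer depends on the integrability of the functions.
Given a non-decreasing function $w:[0,\infty)\to[1,\infty)$ and $B\geq 1$, let $\Class(w,B)$ be the class of
orthonormal systems satisfying
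$$\int_0^1\varphi_n^2\,w(|\varphi_n|)\leq B\quad\mbox{for all }n.$$
For $w\equiv1$ this is the class of all orthonormal systems. Our result is the following dichotomy.

\begin{theor}\label{t: main}
Let $w:[0,\infty)\to[1,\infty)$ be non-decreasing.
\begin{enumerate}
\item[(i)] Assume that $\int_1^\infty\frac{dt}{t\,w(t)}=\infty$. For every sequence $(R_k)$ there is
a convergence system $(\varphi_n)\in\Class(w,5w(2))$ with the following property. Whenever $n_1<n_2<\dots$
and $n_k\leq R_k$ for all large $k$, some series $\sum a_k\varphi_{n_k}$ with $a\in\ell_2$ has a rearrangement
whose partial sums are unbounded almost everywhere.
\item[(ii)] Assume that $\int_1^\infty\frac{dt}{t\,w(t)}<\infty$, and let $B\geq1$, $\varepsilon>0$. Every system in $\Class(w,B)$
has a subsystem with $n_k\leq Ck^{1+\varepsilon}$ such that
\begin{equation}\label{eq: maximal}
\Bigl\|\sup_m\Bigl|\sum_{k=1}^m a_k\varphi_{n_{\pi(k)}}\Bigr|\Bigr\|_1\leq C\|a\|_2
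\end{equation}
for all $a\in\ell_2$ and all permutations $\pi$ of $\N$. Here $C$ depends only on $w$, $B$ and $\varepsilon$.
In particular, $(\varphi_{n_k})$ is an unconditional convergence system.
\end{enumerate}
\end{theor}

Taking $w\equiv1$, we see that Kashin's theorem has no counterpart for unconditional convergence.

\begin{cor}
There is no sequence $(R_k)$ such that every orthonormal system contains an unconditional convergence subsystem
with $n_k\leq R_k$ for all large $k$.
\end{cor}

Theorem~\ref{t: main} leaves no room for intermediate rates: a class either obeys the bound proposed by Kashin or obeys none.
On the logarithmic scale the transition occurs at $L^2\log L$.

\begin{cor}
Let $\beta\geq0$, and consider the orthonormal systems with
$$\sup_n\int_0^1\varphi_n^2\log^\beta(e+|\varphi_n|)<\infty.$$
If $\beta>1$, each of them has, for every $\varepsilon>0$, an unconditional convergence subsystem with $n_k=O(k^{1+\varepsilon})$.
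If $\beta\leq1$, no bound of the form $n_k=O(R_k)$ holds for all of them.
\end{cor}

Let us compare part (ii) with earlier selection theorems.
From $N$ uniformly bounded orthonormal functions, Bourgain's theorem \cite{Bou} extracts $N^{2/p}$ on whose span
the $L_p$ and $L_2$ norms are equivalent ($p>2$), and such an equivalence implies a maximal inequality in every order.
Talagrand \cite{Tal} extended Bourgain's theorem to vectors in $2$-smooth Banach spaces.
Dense subsystems of finite systems with lacunarity in Orlicz norms, and their maximal operators, were studied by Kashin and
Limonova \cite{KL} for bounded functions and by Limonova \cite{Lim} for functions bounded in $L_p$, $p>2$.
Part (ii) treats infinite systems and does not require any moment of order greater than two.
By part (i), its condition on $w$ is necessary.

\bigskip

The proof of (i) is short. We arrange that any subsystem which is not too sparse contains a weighted copy of the Haar system,
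up to a Rademacher series. We then apply the classical rearrangement of Haar series, as in the theorem of Nikishin and Ul'yanov \cite{NU}.

In (ii) the subsystem is random, as in \cite{Bou,Tal}. The difficulty is that both the coefficients and the
order may depend on the outcome. We dominate the maximal sum by a smooth potential. By Bessel's inequality,
the gradient of this potential correlates with few of the functions $\varphi_n$. We then collect terms greedily, avoiding these functions.
The rejected terms lie in a small set determined by the accepted ones, so a union bound is needed only over the accepted terms.
This kind of counting goes back to Kleitman and Winston \cite{KW}.
Greedy splitting of a sample into weakly correlated classes, and passing to a sparser vector before taking a union bound,
were used for covariance matrices in \cite{Tik}. A greedy proof of Bourgain's theorem appears in \cite{BIK}.

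Section~\ref{s: prelim} contains notation and two elementary lemmas. The system for part (i) is built in Section~\ref{s: haar}.
Sections~\ref{s: det} and~\ref{s: prob} deal with the potential and with the random selection, and
Section~\ref{s: proof} finishes the proof.

\section{Preliminaries}\label{s: prelim}

We write $\|\cdot\|_p$ for the norms of $L_p[0,1]$ and $\ell_p$, and $\langle\cdot,\cdot\rangle$ for the inner product.
Logarithms are natural. A {\it dyadic interval of level $l$} is an interval $[j2^{-l},(j+1)2^{-l})\subset[0,1)$.
The set of these intervals is $\Dy_l$, and $|J|$ is the length of $J$.
The letter $s$ always ranges over the powers of two $1,2,4,\dots$.
Constants $C,C_1,C_2,\dots$ may depend on $w$, $B$, $\varepsilon$ and on nothing else.
By monotonicity, the integral in Theorem~\ref{t: main} is finite if and only if $\sum_{i}1/w(2^i)<\infty$.

\begin{lemma}\label{l: weights}
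If $\sum_i1/w(2^i)<\infty$, there are numbers $0<\lambda_s\leq s$ such that $\sum_s\lambda_s^{-1}<\infty$ and
$$\sum_{s:\,2^{s/16}<t}s\lambda_s\leq 4w(t)\quad\mbox{for all }t\geq0.$$
\end{lemma}
\begin{proof}
Put $W_s:=w(2^{s/16})$. Cauchy's condensation test gives $\sum_s s/W_s<\infty$. Define
$$\frac1{\lambda_s}:=\frac1s+\sum_{s'\geq s}\Bigl(\frac{s}{s'}\Bigr)^{1/2}\frac{s'}{W_{s'}},$$
where $s'$ also ranges over the powers of two. Then $\lambda_s\leq s$, and changing the order of summation shows that
$\sum_s\lambda_s^{-1}<\infty$. If $s'$ is the largest power of two with $2^{s'/16}<t$, then
$s\lambda_s\leq(s/s')^{1/2}W_{s'}\leq(s/s')^{1/2}w(t)$ for $s\leq s'$. It remains to sum a geometric series.
\end{proof}

For $v\in\R^{2^s}$ we abbreviate $|v|:=\|v\|_{s+1}$, so that $\|v\|_\infty\leq|v|\leq2\|v\|_\infty$. Set
$$\Psi_s(v):=\frac{|v|^4}{|v|^2+2^{-s/4}}.$$

\begin{lemma}\label{l: smooth}
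For all $v,y\in\R^{2^s}$ we have
$$|v|\leq2^{-s/8}+\sqrt{2\Psi_s(v)},\qquad|\langle\nabla\Psi_s(v),y\rangle|\leq2|v|\,|y|,$$
and
$$\Psi_s(v+y)\leq\Psi_s(v)+\langle\nabla\Psi_s(v),y\rangle+12s|y|^2\min\bigl(1,2^{s/4}(|v|^2+|y|^2)\bigr).$$
\end{lemma}
\begin{proof}
The first bound holds because $\Psi_s(v)\geq|v|^2/2$ when $|v|\geq2^{-s/8}$.
Let $u:=2^{-s/4}$ and $\psi(z):=z^2/(z+u)$. For $z\geq0$,
$$0\leq\psi'(z)=1-\frac{u^2}{(z+u)^2}\leq\min\Bigl(1,\frac{2z}u\Bigr),\qquad
0\leq z\psi''(z)=\frac{2zu^2}{(z+u)^3}\leq2\min\Bigl(1,\frac zu\Bigr).$$
The function $h(t):=|v+ty|^2$ is continuously differentiable, and $|h'|\leq2\sqrt h\,|y|$. This gives the second bound.
Wherever $v+ty\neq0$ we also have $h''\leq2s|y|^2$, which is the usual smoothness estimate for $\ell_{s+1}$.
Hence $(\psi\circ h)''\leq12s|y|^2\min(1,h/u)$. Since $h\leq2(|v|^2+|y|^2)$ on $[0,1]$,
Taylor's formula gives the last bound.
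\end{proof}

\section{Forcing a Haar subsystem}\label{s: haar}

Fix $w$ and a sequence $(R_k)$, and let $r_1,r_2,\dots$ be the Rademacher functions.
A {\it word of length $i\geq0$} is a sequence
$$\nu=\bigl((m_1,\sigma_1),\dots,(m_i,\sigma_i)\bigr),\qquad m_1<\dots<m_i,\quad\sigma_1,\dots,\sigma_i\in\{-1,1\}.$$
We call the natural numbers $m_1,\dots,m_i$ its indices. The set
$$\Delta_\nu:=\{r_{m_1}=\sigma_1,\dots,r_{m_i}=\sigma_i\}$$
has measure $2^{-i}$. Enumerate all words as $\nu_1,\nu_2,\dots$, beginning with the empty one.
Choose integers $0=N_0<N_1<\dots$ such that $N_j$ exceeds every index of $\nu_{j+1}$ and
\begin{equation}\label{eq: blocks}
N_j\geq\max\{R_k:\,k\leq N_{j-1}+1\}.
\end{equation}
The set $\{N_{j-1}+1,\dots,N_j\}$ will be called the {\it block} of $\nu_j$.
Its elements are larger than the indices of $\nu_j$.

Put $\theta_i:=1/w(2^{i+1})$. For $n$ in the block of a word $\nu$ of length $i$, define
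\begin{equation}\label{eq: system}
\varphi_n:=\alpha_i\bigl(1+\sqrt{2^i\theta_i}\;{\bf 1}_{\Delta_\nu}\bigr)r_n,
\end{equation}
where $\alpha_i>0$ is chosen so that $\|\varphi_n\|_2=1$. As $\theta_i\leq1$, we have $1/2\leq\alpha_i\leq1$.

\begin{lemma}\label{l: system}
The functions \eqref{eq: system} form a convergence system belonging to $\Class(w,5w(2))$.
If $n_1<n_2<\dots$ and $n_k\leq R_k$ for all large $k$, then $(n_k)$ meets all but finitely many blocks.
\end{lemma}
\begin{proof}
The factor in front of $r_n$ is a function of $r_1,\dots,r_{n-1}$. So the $\varphi_n$ are martingale differences.
They are therefore orthonormal, and they form a convergence system by the martingale convergence theorem.

Outside $\Delta_\nu$ we have $|\varphi_n|\leq1$, so this part contributes at most $w(1)$ to $\int\varphi_n^2w(|\varphi_n|)$.
If $2^i\theta_i\leq1$, then $|\varphi_n|\leq2$, and $\Delta_\nu$ contributes at most $4w(2)$.
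Otherwise $\varphi_n^2\leq4\cdot2^i\theta_i$ and $|\varphi_n|\leq2^{i+1}$, and $\Delta_\nu$ contributes at most $4\theta_iw(2^{i+1})=4$.

Finally, let $k$ be the least number with $n_k>N_{j-1}$. Then $k\leq N_{j-1}+1$, and $k\to\infty$ as $j\to\infty$.
For large $j$, \eqref{eq: blocks} gives $n_k\leq R_k\leq N_j$.
\end{proof}

\begin{prop}\label{p: diverge}
Assume that $\sum_i\theta_i=\infty$, and let $S\subset\N$ meet all but finitely many blocks. Then some series
$\sum_{n\in S}a_n\varphi_n$ with $a\in\ell_2$ has a rearrangement whose partial sums are unbounded almost everywhere.
\end{prop}
\begin{proof}
Take $i_0$ such that $S$ meets the block of every word $\nu$ of length at least $i_0$, and pick an element $n(\nu)\in S$ in
each of these blocks. Let $\nu^{\pm}$ be the words obtained by appending $(n(\nu),\pm1)$ to $\nu$; we call them the children of $\nu$.
Let $T_{i_0}$ consist of the $2^{i_0}$ words with indices $1,2,\dots,i_0$, and let $T_{i+1}$ consist of the children of the words in $T_i$.
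Then $|T_i|=2^i$, and the sets $\Delta_\nu$, $\nu\in T_i$, partition $[0,1]$ up to a null set.

Since $(\sqrt{\theta_i})\notin\ell_2$, there are $c_i>0$ with $\sum c_i^2<\infty$ and $\sum c_i\sqrt{\theta_i}=\infty$.
Put $a_{n(\nu)}:=c_i2^{-i/2}/\alpha_i$ for $\nu\in T_i$, and let all other coefficients vanish. Then $\sum a_n^2\leq4\sum c_i^2$, and
$$a_{n(\nu)}\varphi_{n(\nu)}=c_i2^{-i/2}r_{n(\nu)}+u_\nu,\qquad
u_\nu:=c_i\sqrt{\theta_i}\;{\bf 1}_{\Delta_\nu}r_{n(\nu)}.$$
The first summands form a Rademacher series with square summable coefficients, which converges almost everywhere in any fixed order.
So it suffices to rearrange $\sum u_\nu$. Terms with zero coefficients can be inserted afterwards.

Choose $i_0<i_1<\dots$ with $\sum_{i_{l-1}\leq i<i_l}c_i\sqrt{\theta_i}\geq2l$ for $l\geq1$.
The words in the sets $T_i$ with $i_{l-1}\leq i<i_l$ form the $l$-th group, which is a disjoint union of finite binary trees.
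We list the groups one after another, and within a group we list the trees one after another.
Each tree is ordered by the rule that $\nu^-$ and its descendants precede $\nu$, while $\nu^+$ and its descendants follow $\nu$.

At almost every point $t$, the non-zero terms $u_\nu(t)$ of the $l$-th group lie on a single branch,
which passes from $\nu$ to $\nu^+$ if $u_\nu(t)>0$ and to $\nu^-$ if $u_\nu(t)<0$.
Thus a positive term precedes all deeper non-zero terms of the group, and a negative term follows them.
It follows that all positive terms of the group precede all negative ones.
Their absolute values add up to at least $2l$. Hence some sum of consecutive terms has absolute value at least $l$, and
the partial sums at $t$ are unbounded.
\end{proof}

\section{Maximal sums --- Deterministic estimates}\label{s: det}

In this section and the next we assume that $\sum_i1/w(2^i)<\infty$, and we fix an arbitrary system $(\varphi_n)\in\Class(w,B)$.

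We encode a coefficient and its place in the order by a single interval.
A {\it configuration} is a finite set $A\subset\{3,4,\dots\}$ in which each $n$ carries a sign and a dyadic interval $J_n$,
the intervals being pairwise disjoint and satisfying $n^{-4}\leq|J_n|\leq1/2$.
We put $b_n:=\pm|J_n|^{1/2}$, with the sign carried by $n$, and
$$\mass(A):=\sum_{n\in A}b_n^2\leq1,\qquad
M_A:=\max_{0\leq x\leq1}\Bigl|\sum_{n\in A:\,J_n\subset[0,x)}b_n\varphi_n\Bigr|.$$
A subset of a configuration inherits its signs and intervals. For a dyadic interval $J$, let
$$F_J:=\sum_{n\in A:\,J_n\subset J}b_n\varphi_n.$$
By orthogonality, $\|F_J\|_2^2\leq|J|$.

For $x\in[0,1)$, the maximal dyadic subintervals of $[0,x)$ are pairwise disjoint, and each $J_n\subset[0,x)$ lies in one of them.
There is at most one of each level $l\geq1$. It is determined by the first $l$ binary digits of $x$, and it lies in
the interval of level $l-1$ containing $x$.

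For $I\in\Dy_{s-1}$ we define a function $v_I$ on $[0,1]$ with values in $\R^{2^s}$.
Its coordinates are indexed by the $2^s$ multiples $x$ of $2^{1-2s}$ that lie in $I$. The coordinate with index $x$ is the sum of $F_J$
over the maximal dyadic subintervals $J$ of $[0,x)$ whose levels belong to $[s,2s)$. The preceding paragraph shows that
\begin{equation}\label{eq: chaining}
M_A\leq|F_{[0,1)}|+\sum_s\max_{I\in\Dy_{s-1}}|v_I|.
\end{equation}
Moreover, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq: crude}
\int|v_I|^2\leq4s\sum_{l=s}^{2s-1}\;\sum_{J\in\Dy_l,\,J\subset I}\|F_J\|_2^2\leq4s^2|I|.
\end{equation}
With $\lambda_s$ from Lemma~\ref{l: weights}, define the {\it potential} of $A$ by
$$\Phi(A):=\sum_s\lambda_s\sum_{I\in\Dy_{s-1}}\int\Psi_s(v_I).$$
Only finitely many terms are non-zero, and $\Phi(\emptyset)=0$.

\begin{lemma}\label{l: dominate}
For every configuration $A$ we have $\|M_A\|_1\leq C\bigl(1+\sqrt{\Phi(A)}\bigr)$.
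\end{lemma}
\begin{proof}
By \eqref{eq: chaining} and Lemma~\ref{l: smooth},
$$\|M_A\|_1\leq1+\sum_s2^{-s/8}+\sum_s\Bigl(2\sum_{I\in\Dy_{s-1}}\int\Psi_s(v_I)\Bigr)^{1/2}.$$
The last sum is at most $\bigl(2\sum_s\lambda_s^{-1}\bigr)^{1/2}\sqrt{\Phi(A)}$.
\end{proof}

The next statement controls the effect of adding one term. The numbers $d_A(n)$ in it do not depend on the sign
or the interval given to $n$, which is what will allow us to treat all orders at once.

\begin{prop}\label{p: step}
To every configuration $A$ one can assign numbers $d_A(n)\geq0$, $n\in\N$, with $\sum_nd_A(n)^2\leq128$, such that the following holds.
If a configuration $A^+$ is obtained from $A$ by adding one element $n$, then
$$\Phi(A^+)\leq\Phi(A)+Cb_n^2+C|b_n|\,d_A(n)\log^4n.$$
\end{prop}
\begin{proof}
All functions $F_J$ and $v_I$ below refer to $A$.
Let $J\in\Dy_l$ with $s\leq l<2s$, and let $I\in\Dy_{s-1}$ contain $J$.
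Let $z_J\in\{0,1\}^{2^s}$ mark the coordinates of $v_I$ in which $F_J$ occurs, and set
$$g_J:=\lambda_s\langle\nabla\Psi_s(v_I),z_J\rangle.$$
For fixed $I$ and $l$ the vectors $z_J$ have disjoint supports, so $|\sum_J\pm z_J|\leq2$ for any choice of signs.
By Lemma~\ref{l: smooth}, $\sum_{J\in\Dy_l,\,J\subset I}|g_J|\leq4s|v_I|$ pointwise.
Together with \eqref{eq: crude}, this gives $\sum_{J\in\Dy_l}\|g_J\|_2^2\leq64l^4$. Define
$$d_A(n)^2:=\sum_{l\geq1}l^{-6}\sum_{J\in\Dy_l}\langle g_J,\varphi_n\rangle^2.$$
Bessel's inequality yields $\sum_nd_A(n)^2\leq64\sum_ll^{-2}\leq128$.

Now add an element $n$ whose interval $J_n$ has level $L$; note that $L\leq4\log_2n$.
The function $F_J$ increases by $b_n\varphi_n$ if $J\supset J_n$, and is unchanged otherwise.
So for $s>L$ no $v_I$ changes. For $s\leq L$, only the function $v_I$ with $J_n\subset I\in\Dy_{s-1}$ can change.
Its increment $y$ has all coordinates equal to $0$ or $b_n\varphi_n$, whence $|y|\leq2|b_n\varphi_n|$.
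Lemma~\ref{l: smooth} gives
$$\Phi(A^+)-\Phi(A)\leq b_n\sum_{J\supset J_n,\;|J|\leq1/2}\langle g_J,\varphi_n\rangle+48\,b_n^2\sum_{s\leq L}s\lambda_sQ_s,$$
where
$$Q_s:=\int\varphi_n^2\min\bigl(1,2^{s/4}(|v_I|^2+4b_n^2\varphi_n^2)\bigr).$$
The first sum has one term for each level $l\leq L$. By the Cauchy--Schwarz inequality its absolute value is at most
$L^{7/2}d_A(n)\leq Cd_A(n)\log^4n$.

We split the integral $Q_s$ according to whether $|\varphi_n|>2^{s/16}$. Using \eqref{eq: crude} and $b_n^2\leq2^{-s}$, we get
$$Q_s\leq\int_{\{|\varphi_n|>2^{s/16}\}}\varphi_n^2+2^{s/8+s/4}(8s^2+4)2^{-s}.$$
Therefore, by Lemma~\ref{l: weights},
$$\sum_{s\leq L}s\lambda_sQ_s\leq4\int\varphi_n^2\,w(|\varphi_n|)+12\sum_ss^42^{-s/2}\leq C.\qedhere$$
\end{proof}

\section{Maximal sums --- Probabilistic estimates}\label{s: prob}

Let $\gamma:=\varepsilon/(1+\varepsilon)$. For a set $U\subset\N$, put $\cost(U):=\sum_{n\in U}\log n$.
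Up to a constant factor, the cost of a configuration bounds the number of bits needed to describe it.
For a configuration $A$ and an integer $q\geq1$, define
$$\Bad(A,q):=\bigl\{n\geq3:\;n^5\geq2^q,\;\;d_A(n)^2\log^7n>2^{-q}\bigr\}.$$

\begin{lemma}\label{l: random}
There is an infinite set $S_0\subset\{3,4,\dots\}$, whose $k$-th element is at most $Ck^{1+\varepsilon}$ for every $k$, such that
\begin{equation}\label{eq: random}
\cost\bigl(S_0\cap\Bad(A,q)\bigr)\leq C_1\bigl(\cost(A)+2^{(1-\gamma/20)q}\bigr)
\end{equation}
for all configurations $A$ and all $q\geq1$.
\end{lemma}
\begin{proof}
Include each $n\geq3$ in $S_0$ independently with probability $n^{-\gamma}$.
By the strong law of large numbers, $|S_0\cap[1,N]|/N^{1-\gamma}\to1/(1-\gamma)$ almost surely.
Since $1/(1-\gamma)=1+\varepsilon$, the growth bound holds with probability at least $3/4$ for a suitable $C=C(\varepsilon)$.

For $n^5\geq2^q$ we have $n^{-\gamma/2}\log^7n\leq Cn^{-\gamma/4}\leq C2^{-\gamma q/20}$. Hence, by Proposition~\ref{p: step},
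$$\sum_{n\in\Bad(A,q)}n^{-\gamma/2}\leq2^q\sum_{n\in\Bad(A,q)}d_A(n)^2\,n^{-\gamma/2}\log^7n\leq C_22^{(1-\gamma/20)q}.$$
The set $\Bad(A,q)$ is not random, so by independence
$$\Exp\exp\Bigl(\frac\gamma2\cost\bigl(S_0\cap\Bad(A,q)\bigr)\Bigr)
\leq\prod_{n\in\Bad(A,q)}\bigl(1+n^{-\gamma/2}\bigr)\leq\exp\bigl(C_22^{(1-\gamma/20)q}\bigr).$$
There are at most $4n^4$ choices for the sign and the interval of an element $n$. Summing over all configurations, we get
$$\sum_Ae^{-7\cost(A)}\leq\prod_{n\geq3}(1+4n^{-3})<\infty.$$
Consequently, the random variable
$$\sum_A\sum_{q\geq1}\exp\Bigl(\frac\gamma2\cost\bigl(S_0\cap\Bad(A,q)\bigr)-C_22^{(1-\gamma/20)q}-7\cost(A)-q\Bigr)$$
has expectation bounded by an absolute constant. By Markov's inequality, with probability at least $3/4$ all of its terms
are bounded by an absolute constant. Since $q\leq2^{(1-\gamma/20)q}$, taking logarithms gives \eqref{eq: random}.
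\end{proof}

Fix an integer $q_0\geq1$ with
\begin{equation}\label{eq: q0}
2C_1\sum_{q\geq q_0}2^{-\gamma q/20}\leq\frac1{16},
\end{equation}
and let $S:=\{n\in S_0:\,\log n\geq2^{q_0}\}$. We have removed a bounded number of elements, so the $k$-th element of $S$ is still
at most $Ck^{1+\varepsilon}$, with a larger $C$.

\begin{prop}\label{p: greedy}
Every configuration $A\subset S$ with $\mass(A)\geq1/8$ has a subset $A'$ such that
$\mass(A')\geq1/C_3$ and $\|M_{A'}\|_1\leq C_3$.
\end{prop}
\begin{proof}
Define the {\it rank} of $n\in A$ to be the integer $q(n)$ with
$$2^{-q(n)}\leq\frac{b_n^2}{\log n}<2^{1-q(n)}.$$
Since $n^{-4}\leq b_n^2\leq1$, we have $q(n)\geq q_0$ and $2^{q(n)}\leq2n^4\log n\leq n^5$.

We begin with $A'=\emptyset$ and go through the stages $q=q_0,q_0+1,\dots$.
At stage $q$, as long as $A\setminus A'$ has an element of rank $q$ outside $\Bad(A',q)$, we add one such element to $A'$.
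The set $\Bad(A',q)$ is recomputed after each addition. Let $A'_q$ be the configuration at the end of stage $q$.

If $n$ is added at stage $q$, then at that moment
$$d_{A'}(n)^2\log^8n\leq2^{-q}\log n\leq b_n^2.$$
By Proposition~\ref{p: step}, the potential grows by at most $Cb_n^2$.
So the final configuration $A'$ satisfies $\Phi(A')\leq C$, and Lemma~\ref{l: dominate} gives $\|M_{A'}\|_1\leq C$.

The elements of rank $q$ that were never added lie in $S_0\cap\Bad(A'_q,q)$. By \eqref{eq: random} and \eqref{eq: q0},
\begin{align*}
\mass(A\setminus A')&\leq\sum_{q\geq q_0}2^{1-q}C_1\bigl(\cost(A'_q)+2^{(1-\gamma/20)q}\bigr)\\
&\leq C_1\sum_{n\in A'}\log n\sum_{q\geq q(n)}2^{1-q}+\frac1{16}\\
&\leq4C_1\mass(A')+\frac1{16}.
\end{align*}
As $\mass(A)\geq1/8$, we conclude that $(1+4C_1)\mass(A')\geq1/16$.
\end{proof}

\section{Proof of Theorem~\ref{t: main}}\label{s: proof}

\begin{proof}[Proof of Theorem~\ref{t: main}]
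If the integral diverges, then $\sum_i\theta_i=\infty$, and part (i) follows from Lemma~\ref{l: system} and Proposition~\ref{p: diverge}.

For part (ii), let $n_1<n_2<\dots$ enumerate the set $S$ of Section~\ref{s: prob}.
Fix distinct elements $m_1,\dots,m_N$ of $S$, in any order. Consider the norm
$$P(a):=\Bigl\|\max_{j\leq N}\Bigl|\sum_{k=1}^ja_k\varphi_{m_k}\Bigr|\Bigr\|_1,\qquad a\in\R^N.$$
Let $K$ be its maximum on the Euclidean unit sphere, and let $a$ be a unit vector with $P(a)=K$.

Divide $[0,1)$ into consecutive intervals of lengths $a_1^2,\dots,a_N^2$.
If $a_k\neq0$, the $k$-th of them contains a dyadic interval $J_{m_k}$ with
$$a_k^2/4<|J_{m_k}|\leq a_k^2/2.$$
We give $m_k$ this interval and the sign of $a_k$. Then we discard the elements with $|J_{m_k}|<m_k^{-4}$.
What remains is a configuration $A\subset S$ with
$$\mass(A)\geq\frac14-\sum_{n\geq3}n^{-4}\geq\frac18.$$

Let $A'$ be given by Proposition~\ref{p: greedy}. Put $a'_k:=b_{m_k}$ if $m_k\in A'$, and $a'_k:=0$ otherwise.
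The intervals $J_{m_k}$ are arranged from left to right in the order of $k$, so $P(a')=\|M_{A'}\|_1\leq C_3$.
Each $a'_k$ lies between $0$ and $a_k$, whence
$$\|a-a'\|_2^2\leq\|a\|_2^2-\|a'\|_2^2\leq1-1/C_3.$$
Thus
$$K=P(a)\leq P(a')+P(a-a')\leq C_3+K\sqrt{1-1/C_3},$$
and so $K\leq2C_3^2$. This bound does not depend on $N$ or on $m_1,\dots,m_N$, and \eqref{eq: maximal} follows by monotone convergence.
Applying the same bound to the tails of a rearranged series shows that its partial sums form a Cauchy sequence almost everywhere.
\end{proof}

\bigskip

We end with a comment on the natural order.
Theorem~\ref{t: main} decides the unconditional form of the questions of Bennett and Kashin for every $w$.
For ordinary convergence it gives the bound $k^{1+\varepsilon}$ only when the integral is finite, and we have not settled
Kashin's problem for arbitrary systems. The example of Section~\ref{s: haar} cannot decide it, being a convergence system.
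Its divergent rearrangement places $\varphi_{n(\nu^-)}$ before $\varphi_{n(\nu)}$, although $n(\nu^-)>n(\nu)$.
The first case not covered by part (ii) on the logarithmic scale is the following.

\begin{problem}
Let $(\varphi_n)$ be an orthonormal system with $\sup_n\int\varphi_n^2\log(e+|\varphi_n|)<\infty$, and let $\varepsilon>0$.
Does it contain a convergence subsystem with $n_k=O(k^{1+\varepsilon})$?
\end{problem}

\end{document}
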